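\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb,amsfonts}

\def\ZZ{{\mathbb Z}}
\def\Dcal{{\mathcal D}}
\def\Pcal{{\mathcal P}}
\def\Ucal{{\mathcal U}}
\def\ubold{\mathbf{u}}
\def\la{\langle}
\def\ra{\rangle}
\newcommand\Hom{\operatorname{Hom}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Hyperplane sections of symplectic lattices]{Hyperplane sections of symplectic
lattices and the Cohen-Macaulay property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Van der Kallen and Looijenga showed that the unimodular sublattices of a
quasi-unimodular symplectic lattice form a Cohen-Macaulay poset. We prove this by a
single induction on the rank, in which the lattice is compared with one of its
hyperplanes. The argument needs no nerve theorem, no building and no complex of
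partial bases. It does not use the Euclidean algorithm either, and so the theorem
extends from Euclidean rings to all Dedekind domains.
\end{abstract}

\maketitle

\section*{Introduction}

We first say what the objects are. By a \emph{lattice} we mean a free module $L$ of
finite rank over a principal ideal domain $R$ (think of $\ZZ$), equipped with an
alternating bilinear form $\la\ ,\ \ra$. It is \emph{unimodular} if the form
identifies $L$ with $\Hom(L,R)$, and \emph{quasi-unimodular} if its quotient by the
radical is unimodular. That quotient then has even rank $2g$, and $g=g(L)$ is the
\emph{genus} of $L$. The main theorem of Van der Kallen and Looijenga
\cite[Thm.\ 1.1]{kl} states that for quasi-unimodular $L$ the poset $\Ucal(L)$ of
unimodular sublattices is Cohen-Macaulay of dimension $g$. They prove it for $R=\ZZ$
and note that their proof works for Euclidean rings. From it they obtain the same
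property for the poset of unimodular decompositions, and from that the homotopy type
of the locus of decomposable abelian varieties in Siegel space.

Their proof covers the poset by subposets indexed by isotropic sequences. The
connectivity of the indexing poset comes from the Solomon-Tits theorem, Maazen's
theorem on partial bases \cite{maazen} and a result of Charney \cite{charney84}. It is
then transferred by a nerve theorem, of which a new refinement is needed when $L$ has
a radical.

We give a proof that uses none of these (Theorem \ref{thm:main}). Fix a hyperplane
$M\subset L$, start with the unimodular sublattices contained in $M$, and add the
others in order of \emph{decreasing} genus. When $u$ is added, its link consists of
the unimodular sublattices of $u\cap M$ below it and, after splitting off $u$, those
of $u^\perp$ above it. Both $u\cap M$ and $u^\perp$ are quasi-unimodular of smaller
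rank, so induction applies. The only topology involved is the effect of joins and
cones on connectivity. As a by-product the theorem holds over every principal ideal
domain and, after a change in one lemma, over every Dedekind domain (Remark
\ref{rem:dedekind}).

Building up a poset in layers from a highly connected subposet is an old method. It
underlies Quillen's proof of the Solomon-Tits theorem \cite{quillen73} and work of
Charney \cite{charney80} and Vogtmann \cite{vogtmann}. Devillers, K\"ohl and
M\"uhlherr \cite{dkm} apply it to the nondegenerate subspaces of a hermitian space
over a sufficiently large field. The idea of admitting lattices with a radical, and
the reduction of the Cohen-Macaulay property to a statement about $\Ucal(L)$ with its
extreme elements removed, are taken from \cite{kl}. Forms of odd rank also serve as
intermediate steps in \cite{ss} and \cite{sw}. Our contribution is the observation
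that the filtration above has links of the same kind as the poset itself, so that no
auxiliary complex is needed.

Over fields, the poset of nondegenerate symplectic subspaces was studied earlier by Das
\cite{das} (finite fields; we have not been able to compare his argument with ours)
and by Gramlich \cite{gramlich} (simple connectivity). Piterman and Welker
\cite[\S 6]{pw} record the Cohen-Macaulay property for finite fields with more than two
elements and state it for all fields as their Conjecture 6.21, a case already
covered by the Euclidean version of \cite{kl}. Over $\ZZ$ we know of no earlier proof
other than that of \cite{kl}.

The proof occupies Section \ref{sec:main}; it refers to Section \ref{sec:posets} for
terminology and one standard lemma. Section \ref{sec:dec}, on which the proof does not
depend, recalls the passage to decompositions.

\section{The poset of unimodular sublattices}\label{sec:main}

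Fix a quasi-unimodular lattice $L$ of genus $g$ and write $L_o$ for its radical. Since
$L/L_o$ is free, we have $L=H\oplus L_o$ with $H$ unimodular of genus $g$. Let
$\Ucal(L)$ be the set of submodules of $L$ on which the form is unimodular, including
$0$, ordered by inclusion.

\begin{theorem}\label{thm:main}
For every quasi-unimodular lattice $L$ of genus $g$ over a principal ideal domain,
$\Ucal(L)$ is a Cohen-Macaulay poset of dimension $g$.
\end{theorem}

A \emph{hyperplane} of a lattice is the kernel of a nonzero linear form. All the
algebra we need is in the following lemma.

\begin{lemma}\label{lemma:alg}
Let $u\in\Ucal(L)$.
\begin{enumerate}
\item[(i)] The lattice $u^\perp$ is quasi-unimodular of genus $g-g(u)$ with radical
$L_o$, and $w\mapsto u\oplus w$ is an isomorphism of $\Ucal(u^\perp)$ onto
$\Ucal(L)_{\ge u}$.
\item[(ii)] Every hyperplane of $u$ is quasi-unimodular of genus $g(u)-1$ with a
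radical of rank one.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $a\in L$, the linear form $\la a,\ \ra$ on $u$ is represented by a unique
element of $u$. Hence $L=u\oplus u^\perp$, and $u'=u\oplus(u'\cap u^\perp)$ for every
submodule $u'\supset u$. In particular $u^\perp$ has radical $L_o$ and
$L/L_o=u\oplus(u^\perp/L_o)$. Both assertions follow, because a perpendicular direct
sum is unimodular if and only if its summands are.

(ii) Dividing the defining linear form by a generator of its image, we may assume it
is surjective. It equals $\la e,\ \ra$ for some $e\in u$, and so there is an $f\in u$
with $\la e,f\ra=1$. Then $Re\oplus Rf$ is unimodular, and by (i) so is its
perpendicular complement $w$ in $u$. The hyperplane is $w\oplus Re$.
\end{proof}

By (i) the genus is strictly increasing on $\Ucal(L)$ and at most $g$. Applying (ii)
repeatedly, starting from $H$, we find a chain with a member in each genus
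$0,\dots,g$. So $\Ucal(L)$ has dimension $g$. If $L\ne0$, it follows that
\[
\Pcal(L):=\{u\in\Ucal(L)\mid 0\ne u\ne L\}
\]
has dimension
\[
d(L):=\begin{cases} g-2 &\text{if $L$ is unimodular,}\\
g-1&\text{otherwise.}\end{cases}
\]
In the second case $\Pcal(L)$ is simply $\Ucal(L)_{>0}$.

\begin{proposition}\label{prop:main}
For every nonzero quasi-unimodular lattice $L$, the poset $\Pcal(L)$ is
$d(L)$-spherical.
\end{proposition}

\begin{proof}
We use induction on the rank of $L$. Put $X:=\Pcal(L)$ and $d:=d(L)$. If $d=-1$, then
$X$ is empty and we are done. So assume $d\ge0$, which implies $g\geq 1$. We must show
that $X$ is $(d-1)$-connected.

Choose a hyperplane $M$ of $L$ as follows. If $L$ is unimodular, take any hyperplane.
Otherwise take the sum of $H$ and a hyperplane of $L_o$. Let
\[
Y:=\{u\in X\mid u\subset M\}=\Ucal(M)_{>0}.
\]
If $M$ is unimodular, then $M$ is the greatest element of $Y$ and $Y$ is contractible.
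If not, then $Y=\Pcal(M)$, where $M$ is quasi-unimodular with $d(M)=d$: its genus is
$g-1$ for the first choice, by Lemma \ref{lemma:alg}-(ii), and $g$ for the second. By
induction $Y$ is then $d$-spherical. So in all cases $Y$ is $(d-1)$-connected.

Now let $u\in X\setminus Y$. Then $u\cap M$ is a hyperplane of $u$, and the two parts
of Lemma \ref{lemma:alg} give
\begin{align*}
Y_{<u}&=\Pcal(u\cap M), & d(u\cap M)&=g(u)-2,\\
X_{>u}&\cong\Pcal(u^\perp), & d(u^\perp)&=d-g(u).
\end{align*}
The lattices $u\cap M$ and $u^\perp$ are nonzero, quasi-unimodular and of smaller rank
than $L$. So both posets are spherical, and their join $Y_{<u}*X_{>u}$ is spherical of
dimension
\[
(g(u)-2)+(d-g(u))+1=d-1 .
\]
These joins are the links along which the elements of $X\setminus Y$ are attached when
we add them to $Y$ in order of decreasing genus. As they are $(d-2)$-connected, $X$ is
$(d-1)$-connected by Lemma \ref{lemma:cones}.
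\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The poset $\Ucal(L)$ has dimension $g$ and a least element, so it is $g$-spherical.
Let $u\in\Ucal(L)$. Then $\Ucal(L)_{\le u}=\Ucal(u)$ has dimension $g(u)$, and
$\Ucal(L)_{<u}$ is $(g(u)-1)$-spherical because it is empty or has a least element.

The poset $\Ucal(L)_{>u}\cong\Ucal(u^\perp)_{>0}$ has dimension $g-g(u)-1$. If $L$ is
unimodular, it is empty or has a greatest element. If not, it is $\Pcal(u^\perp)$. In
either case it is spherical.

Finally, for $u<u'$ in $\Ucal(L)$, Lemma \ref{lemma:alg}-(i), applied to $u'$,
identifies the open interval between $u$ and $u'$ with $\Pcal(u'\cap u^\perp)$. Here
$u'\cap u^\perp$ is unimodular of genus $g(u')-g(u)$, so that the interval is
$(g(u')-g(u)-2)$-spherical.
\end{proof}

\begin{remark}\label{rem:dedekind}
The theorem also holds when $R$ is a Dedekind domain and lattices are finitely
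generated projective modules. Only Lemma \ref{lemma:alg}-(ii) needs another proof. Let
$K$ be a hyperplane of $u$. As $u/K$ is isomorphic to a nonzero ideal, we have
$u=K\oplus F$ with $F$ projective of rank one. The isomorphism $u\cong\Hom(u,R)$ takes
$E:=K^\perp\cap u$ onto $\Hom(F,R)$. So $E$ and $F$ are in perfect duality, and both
are isotropic, being of rank one. Hence $E\oplus F$ is unimodular of genus one; let $w$
be its perpendicular complement in $u$. The module $E^\perp\cap u=w\oplus E$ contains
$K$ and meets $F$ trivially, and therefore equals $K$.
\end{remark}

\section{Standard facts on posets}\label{sec:posets}

Topological terms applied to a poset $X$ refer to the geometric realization $|X|$ of
its complex of chains. A poset with a least or a greatest element is a cone and hence
contractible. Every space is $(-2)$-connected, and $(-1)$-connected means nonempty.

We call $X$ \emph{$n$-spherical} if it has dimension $n$ and is $(n-1)$-connected. For
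$n=-1$ this says that $X$ is empty. For $n\ge0$ it says that $X$ is $n$-dimensional and
homotopy equivalent to a bouquet of $n$-spheres (possibly a point). Since
$S^m*S^n=S^{m+n+1}$, the join of an $m$-spherical and an $n$-spherical complex is
$(m+n+1)$-spherical.

Put $h(x):=\dim X_{\le x}$. As in \cite{quillen78} and \cite{kl}, an $n$-spherical
poset $X$ is \emph{Cohen-Macaulay of dimension $n$} if for all $x\in X$ and all $y>x$
the posets $X_{<x}$, $X_{>x}$ and $X_{>x}\cap X_{<y}$ are spherical of dimensions
$h(x)-1$, $n-h(x)-1$ and $h(y)-h(x)-2$ respectively.

The next lemma is well known. In it, $Y_{<x}$ stands for $Y\cap X_{<x}$.

\begin{lemma}\label{lemma:cones}
Let $X$ be a finite dimensional poset, $Y\subset X$ a downward closed subset and
$d\ge0$. If $Y$ is $(d-1)$-connected and $Y_{<x}*X_{>x}$ is $(d-2)$-connected for
every $x\in X\setminus Y$, then $X$ is $(d-1)$-connected.
\end{lemma}

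\begin{proof}
For $d=0$ this is clear, so let $d\geq 1$. Put $X_k:=Y\cup\{x\in X\mid h(x)\ge k\}$.
Then $X_k=Y$ for large $k$ and $X_0=X$. The elements of $X_k\setminus X_{k+1}$ all have
$h=k$ and so are pairwise incomparable. If $x$ is one of them, then the elements of
$X_{k+1}$ below $x$ are those of $Y_{<x}$, while all of $X_{>x}$ lies in $X_{k+1}$.
Thus $|X_k|$ is obtained from $|X_{k+1}|$ by attaching, for each such $x$, a cone over
the subcomplex $|Y_{<x}|*|X_{>x}|$. A cone over a $(d-2)$-connected complex is
$(d-1)$-connected relative to its base. Up to homotopy, attaching it therefore amounts
to attaching cells of dimension $\ge d$ (CW approximation, \cite[\S4.1]{hatcher}), and
this preserves $(d-1)$-connectedness.
\end{proof}

\section{The poset of unimodular decompositions}\label{sec:dec}

Let $L$ now be unimodular of genus $g\ge1$. A \emph{decomposition} of $L$ is a set
$\ubold$ of pairwise perpendicular nonzero unimodular sublattices with sum $L$. These
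form a poset $\Dcal(L)$, in which $\ubold\le\ubold'$ means that $\ubold'$ refines
$\ubold$. Removing its least element $\{L\}$ leaves a poset $\Dcal_+(L)$. The
application to Siegel space in \cite{kl} uses Theorem \ref{thm:main} only through the
following consequence. The deduction is essentially that of \cite[\S3]{kl}; we include
it to show that it requires nothing of the ring beyond what we used above.

\begin{theorem}\label{thm:dec}
Over any Dedekind domain, $\Dcal(L)$ is Cohen-Macaulay of dimension $g-1$.
\end{theorem}

\begin{proof}
Every summand of genus $>1$ can be split, so $h(\ubold)=|\ubold|-1$ and $\Dcal(L)$ has
dimension $g-1$. We first show by induction on $g$ that $\Dcal_+(L)$ is
$(g-2)$-spherical. For $g=1$ it is empty, so let $g\geq2$.

Let $\ubold$ have $k\ge2$ members. Then
$\Dcal(L)_{\ge\ubold}\cong\prod_{u\in\ubold}\Dcal(u)$. For posets $A$ and $B$ with
least elements $0$, the realization of $(A\times B)_{>(0,0)}$ is homeomorphic to
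$|A_{>0}|*|B_{>0}|$ \cite[Prop.\ 1.9]{quillen78}. So $\Dcal(L)_{>\ubold}$ is
homeomorphic to the join of the $\Dcal_+(u)$, and by induction it is
$(g-k-1)$-spherical.

Let $Y$ be the poset of nonempty chains in $\Pcal(L)$. This is the barycentric
subdivision of $\Pcal(L)$, so it is $(g-3)$-connected by Proposition \ref{prop:main}.
Define a poset map $f:Y\to\Dcal_+(L)$ by
\[
f(u_1<\cdots<u_m):=\{u_1,\ u_2\cap u_1^\perp,\ \dots,\ u_m\cap u_{m-1}^\perp,\
u_m^\perp\}.
\]
Let $X$ be its mapping cylinder: the disjoint union of $Y$ and $\Dcal_+(L)$, with the
extra relations $\sigma<\ubold$ whenever $f(\sigma)\le\ubold$. It deformation retracts
onto $\Dcal_+(L)$. We have $f(\sigma)\le\ubold$ precisely when every member of $\sigma$
is a sum of members of $\ubold$. So $Y_{<\ubold}$ is the poset of nonempty chains of
proper nonempty subsets of $\ubold$, which is a $(k-2)$-sphere. Hence
$Y_{<\ubold}*X_{>\ubold}$ is $(g-2)$-spherical, and Lemma \ref{lemma:cones} with
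$d=g-2$ shows that $X$ is $(g-3)$-connected. This completes the induction.

We have now seen that every $\Dcal(L)_{>\ubold}$ is spherical of the required
dimension. So are $\Dcal(L)$ and every $\Dcal(L)_{<\ubold}$, as these are empty or have
a least element. A closed interval $[\ubold,\ubold']$ is a product of lattices of set
partitions, hence a finite geometric lattice, of rank $r=|\ubold'|-|\ubold|$. The
proper part of a finite geometric lattice of rank $r\ge 1$ is $(r-2)$-spherical
\cite{bjorner}, which is the remaining condition.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bjorner}
A.~Bj\"orner, \emph{Shellable and Cohen-Macaulay partially ordered sets},
Trans.\ Amer.\ Math.\ Soc.\ \textbf{260} (1980), 159--183.

\bibitem{charney80}
R.~Charney, \emph{Homology stability for $GL_n$ of a Dedekind domain},
Invent.\ Math.\ \textbf{56} (1980), 1--17.

\bibitem{charney84}
R.~Charney, \emph{On the problem of homology stability for congruence subgroups},
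Comm.\ Algebra \textbf{12} (1984), 2081--2123.

\bibitem{das}
K.~M.~Das, \emph{Some results about the Quillen complex of $Sp_{2n}(q)$},
J.\ Algebra \textbf{209} (1998), 427--445.

\bibitem{dkm}
A.~Devillers, R.~K\"ohl, B.~M\"uhlherr, \emph{The sphericity of the complex of
non-degenerate subspaces}, arXiv:0711.3468.

\bibitem{gramlich}
R.~Gramlich, \emph{Simple connectedness of the geometry of nondegenerate subspaces of
a symplectic space over arbitrary fields}, preprint, TU Darmstadt, 2003.

\bibitem{hatcher}
A.~Hatcher, \emph{Algebraic Topology}, Cambridge University Press, 2002.

\bibitem{kl}
W.~van der Kallen, E.~Looijenga, \emph{Spherical complexes attached to symplectic
lattices}, Geom.\ Dedicata \textbf{152} (2011), 197--211; arXiv:1001.0883.

\bibitem{maazen}
H.~Maazen, \emph{Homology stability for the general linear group}, thesis, Utrecht,
1979.

\bibitem{pw}
K.~I.~Piterman, V.~Welker, \emph{Posets arising from decompositions of objects in a
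monoidal category}, arXiv:2401.09280.

\bibitem{quillen73}
D.~Quillen, \emph{Finite generation of the groups $K_i$ of rings of algebraic
integers}, in: Algebraic $K$-theory I, Lecture Notes in Math.\ \textbf{341}, Springer,
1973, 179--198.

\bibitem{quillen78}
D.~Quillen, \emph{Homotopy properties of the poset of nontrivial $p$-subgroups of a
group}, Adv.\ Math.\ \textbf{28} (1978), 101--128.

\bibitem{ss}
M.~Schlichting, H.~P.~Sarwar, \emph{The third homology of symplectic groups and
algebraic $K$-theory}, arXiv:2111.01539.

\bibitem{sw}
I.~Sierra, N.~Wahl, \emph{Homological stability for symplectic groups via algebraic
arc complexes}, arXiv:2411.07895.

\bibitem{vogtmann}
K.~Vogtmann, \emph{Spherical posets and homology stability for $O_{n,n}$},
Topology \textbf{20} (1981), 119--132.

\end{thebibliography}

\end{document}
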